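# Perturbative Determination of the Unified Gauge Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the dilaton of $\mathcal N=1$ supergravity can be fixed at parametrically weak coupling, in Minkowski or de Sitter space, by perturbation theory alone and with a superpotential that does not contain it. The minimum comes from the renormalization of a hidden sector in which a charged field breaks supersymmetry. In a no-scale model with a Green–Schwarz term and $Sp(2N)$ groups broken at a scale $v$, both the dilaton and the modulus are stabilized. Vanishing vacuum energy then implies $\alpha_X^{-1}=\frac{6N+5}{4\pi}\ln(M_P/v)+\mathcal O(1)$, with a coefficient independent of all continuous parameters and threshold corrections. We extend the result to general loop corrections and any number of moduli, and give a variant that needs no assumption about their sign.

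---

In string theory the unified gauge coupling is the vev of a field,
$$g^{-2}(M_X)=\langle{\rm Re}\,S\rangle .\tag{1}$$
Any account of its value must face the argument of Dine and Seiberg [1] that a potential expanded in $g^2$ should have no minimum where the expansion is reliable. The established remedies put $S$ into the superpotential, through condensates [2] or fluxes [3], or invoke non-perturbative corrections to the Kähler potential whose coefficients are unknown [4].

Perturbative methods have had more success with the volume moduli [5]. The closest work to ours is that of Burgess and Quevedo [6], who fix the volume by resumming logarithms. There, however, the weak coupling is supplied by flux stabilization of the dilaton, and the explicit vacua need a hierarchy among successive loop coefficients.

For the dilaton itself, Hagelin, Kelley and Rawal [7] found numerically a minimum of the radiative electroweak potential in a no-scale model with a constant in the superpotential. Their construction has three limitations. First, a parameter is fitted to $\alpha_X=1/24$. Second, the vacuum energy is negative and the moduli masses are only $\mathcal O(M_W^2/M_P)$. Third, the potential is of order $m_{3/2}^4$, so it is overwhelmed by generic loop corrections to the no-scale Kähler potential [8].

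Here we remove these limitations by adding a weakly coupled hidden sector and keeping the loop corrections. The superpotential remains independent of the moduli. For a hidden group built from $Sp(2N)$ factors broken at $v\ll M_P$, we find stable vacua with either sign of the energy. The Minkowski vacuum has
$$\alpha_X^{-1}=\frac{6N+5}{4\pi}\,\ln\frac{M_P}{v}+\mathcal O(1).\tag{2}$$
We know of no earlier mechanism that fixes the dilaton at non-negative energy, with parametric control, using only loops and an $S$-independent superpotential. Section 1 derives (2), with error estimates, in an explicit model. Section 2 treats a general class of Kähler potentials. Section 3 discusses what remains open.

## 1. A Model with a Higgsed Hidden Sector

We set the reduced Planck mass to one and write $s=S+\bar S$, $t=T+\bar T$. To the Supersymmetric Standard Model (SSM) we add two gauge groups $Sp(2N)_\pm$ of rank $N\ge2$. All gauge kinetic functions equal $S$. Each hidden group has $2N+2$ fundamentals $\phi_i$ ($i=1,\dots,2N$), $\psi$ and $\chi$, and comes with singlets $Y^{ij}=-Y^{ji}$ and $P^i$. We omit the label $\pm$ where possible.

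At the scale $M_X=s^{-1/2}$ we take
$$K=K_0+t^{-1}|\chi_+|^2+t\,|\chi_-|^2+\sum|z|^2,\qquad K_0=-\ln(s+\delta\ln t)-2\ln t,\tag{3}$$
where $z$ runs over all other matter fields. The superpotential is
$$W=w+W_{\rm SSM}+W_++W_-,$$
$$W_\pm=\lambda\,Y^{ij}(\phi_i\cdot\phi_j-v^2J_{ij})+\lambda' P^i\,\phi_i\cdot\psi+m_\pm\,\phi_1\cdot\chi .\tag{4}$$
The dot denotes contraction with the symplectic form $J$, and the displayed constants are positive. The couplings of singlets to mesons are modelled on [9]. The $\delta$ term is the one-loop Green–Schwarz correction [10], with the sign found, for example, in the $Z_3$ orbifold. Dropping it and the hidden sector returns the model of [7].

We allow unknown corrections at $M_X$. They may be $\mathcal O(s^{-2})$ in $K_0$, $\mathcal O(s^{-1})$ in the matter metrics and $\mathcal O(1)$ in the inverse gauge couplings, and $K$ may contain higher powers of the matter fields. We assume that these corrections:

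- are smooth in $t$ and $1/s$;
- respect the shifts of ${\rm Im}\,S$ and ${\rm Im}\,T$;
- respect the $U(2N)$ and phase symmetries of the cubic terms in (4).

The choice $M_X\propto s^{-1/2}$ absorbs the one-loop $\ln s$ terms in the gauge couplings [11]. The SSM fields are taken to lie at a local minimum of their own potential, with a Higgs mixing parameter of order $m_{3/2}$.

Our expansion parameter is $1/\ell$, where $\ell=\ln(1/v)$. Define
$$x=\frac{\ell}{4\pi^2s},\qquad y=\frac{m_-}{m_+t},\qquad \omega=\frac{4\pi^2\delta\,w^2}{\ell\,m_+m_-v^2}.\tag{5}$$
Then $\alpha_X^{-1}=\ell/(2\pi x)+\mathcal O(1)$. We let $\ell\to\infty$ at fixed $N,\delta,\lambda,\lambda',m_+/m_-$ and $\omega$, with $\ell^{-k}\le m_\pm/v\le\ell^{-1}$ for some fixed $k$.

Since $m_\pm\ll v$, the heavy fields can be eliminated supersymmetrically. Their equations give $Y=P=\psi=0$ and $\phi_i\cdot\phi_j=v^2J_{ij}$. The matrix $\phi/v$ is therefore a complexified gauge transformation, and the gauge group is completely broken. The only light hidden fields are $X_i=\phi_i\cdot\chi/v$, with
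$$W=w+W_{\rm SSM}+\sum_\pm m_\pm v\,X_{\pm1}.\tag{6}$$

Let $Z_\phi$ and $Z$ be the metrics of $\phi$ and $\chi$ at the breaking scale, and put $\hat v^2=Z_\phi v^2$. Choose the gauge $\phi=v\mathbb 1$ and rotate $\chi$ onto the first basis vector. The D-terms are cancelled by rescaling that vector by $e^{\sigma/2}$ and its symplectic partner by $e^{-\sigma/2}$. The value of $\sigma$ minimizes
$$(2N-2)\hat v^2+e^{\sigma}(\hat v^2+Z|X|^2)+e^{-\sigma}\hat v^2 .$$
Each sector thus contributes
$$K_X=(2N-2)\hat v^2+2\hat v\sqrt{\hat v^2+Z|X|^2}=2N\hat v^2+Z|X|^2-\frac{Z^2|X|^4}{4\hat v^2}+\dots\tag{7}$$
to the Kähler potential. Its F-term energy is
$$e^{K_0}m^2v^2\,K_X^{1\bar1}=e^{K_0}\frac{m^2v^2}{Z}\Big[1+\frac{Z}{2\hat v^2}\big(|X|^2+|X_1|^2\big)+\dots\Big].\tag{8}$$
All scalars $X_i$ are stabilized at the origin at tree level. This is an instance of the known lifting of flat directions by the D-terms that charged F-terms induce [12].

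The energy (8) depends on the dilaton through $Z$, much as the energy in Witten's inverted hierarchy depends on a pseudomodulus [13]. The field $\chi$ has no Yukawa coupling, so its one-loop running is fixed by group theory [14]:
$$\frac{d}{d\ln Q}\frac{8\pi^2}{g^2}=b,\qquad \frac{d\ln Z}{d\ln Q}=\frac{c\,g^2}{8\pi^2},\qquad b=2N+2,\quad c=N+\tfrac12 .\tag{9}$$
Here $b=3(N+1)-\frac12(2N+2)$, and $c$ is twice the Casimir of the fundamental. Integrating from $M_X$ down to $Q=vM_X$ gives
$$\frac1{Z_\pm}=t^{\pm1}\rho(x),\qquad \rho(x)=(1-bx)^{-c/b},\qquad 0<x<1/b .\tag{10}$$

The moduli contribute $e^{K_0}(K_0^aK_{0a}-3)w^2$ to the potential, with indices raised by the Kähler metric. Writing $\hat s=s+\delta\ln t$, we have
$$\partial K_0=-\frac{\partial\hat s}{\hat s}-2\frac{dT}{t},\qquad \partial\bar\partial K_0=\Big|\frac{\partial\hat s}{\hat s}\Big|^2+\Big(2+\frac\delta{\hat s}\Big)\Big|\frac{dT}{t}\Big|^2,$$
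and so
$$K_0^aK_{0a}-3=-\frac{2\delta}{2\hat s+\delta}=-\frac\delta s+\mathcal O(s^{-2}).\tag{11}$$
This term would destroy a potential of order $m_{3/2}^4$. In our model it supplies the negative energy that balances (8).

Adding the two contributions at $X=0$, we obtain at leading order
$$V=V_0\,\mathcal V,\qquad \mathcal V=\mathcal U-\omega x^2y^2,\qquad \mathcal U=(y+y^3)\,x\rho(x),\tag{12}$$
with $V_0=4\pi^2m_+^3v^2/(\ell m_-)$. The function $\mathcal V$ contains no small parameter, and a minimum at finite $x$ means $g^2\propto1/\ell$. This is how the argument of [1] is avoided.

The extrema of (12) can be found in closed form. Let
$$\nu=\frac{x\rho'}{\rho}=\frac{cx}{1-bx},\qquad\text{so that}\qquad \frac1x=b+\frac c\nu,\qquad x\frac{d\nu}{dx}=\nu+\frac bc\,\nu^2 .\tag{13}$$
Stationarity in $\ln x$ and $\ln y$ requires
$$(1+\nu)\,\mathcal U=2\omega x^2y^2=\frac{1+3y^2}{1+y^2}\,\mathcal U .$$
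The solutions are labelled by $\nu\in(0,2)$:
$$y^2=\frac{\nu}{2-\nu},\qquad \omega(\nu)=\frac{1+\nu}{\sqrt{\nu(2-\nu)}}\Big(b+\frac c\nu\Big)\Big(1+\frac{b\nu}c\Big)^{c/b},\qquad \mathcal V=\frac{1-\nu}2\,\mathcal U .\tag{14}$$
At these points the Hessian in $(\ln x,\ln y)$ is
$$H=\mathcal U\begin{pmatrix}(1+b/c)\nu^2+\nu-1&\nu^2-1\\ \nu^2-1&2\nu-1\end{pmatrix}.\tag{15}$$

For $\nu>1/2$ the lower diagonal entry is positive. Since $b/c>2$, we then have
$$\frac{\det H}{\mathcal U^2}>(2\nu-1)(3\nu^2+\nu-1)-(\nu^2-1)^2=\nu\,(-\nu^3+6\nu^2+\nu-3).$$
The cubic equals $1/27$ at $\nu=2/3$ and increases on $[2/3,2]$. Hence every extremum with $2/3\le\nu<2$ is a non-degenerate minimum.

Differentiating the stationarity conditions along this branch gives
$$\frac{d\ln x}{d\omega}=\frac{2x^2y^2\,\mathcal U\,\nu(2-\nu)}{\det H}>0 .$$
Thus $\omega(\nu)$ is increasing, and by (14) it diverges as $\nu\to2$. There is therefore a stable vacuum for every $\omega\ge\omega(2/3)$. It is de Sitter for $\nu<1$, Minkowski for $\nu=1$ and anti-de Sitter for $\nu>1$.

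It remains to show that these minima survive the terms we dropped. We work on a compact neighbourhood of the solution in the variables $x$, $y$ and $\zeta_\pm=X_\pm/v$. There are four kinds of correction.

*Higher loops and thresholds.* Use $\ell^{-1}\ln(M_X/Q)\in[0,1]$ as the running variable, and multiply the squared gauge and Yukawa couplings by $\ell$. The $n$-loop terms of the renormalization group equations then carry a factor $\ell^{1-n}$, and the initial values are smooth in $x,y,1/\ell$. The one-loop gauge coupling is finite on the whole interval because $bx<1$. The logarithmic growth of each Yukawa coupling towards the infrared is a multiple of $g^2$ minus a positive combination of squared Yukawa couplings. These couplings are therefore bounded above, and consequently also bounded away from zero.

All heavy masses equal $vM_X$ times smooth positive functions, so matching at that scale introduces no large logarithm. Solutions of regular differential equations depend smoothly on parameters. Hence, at any finite loop order, (7) and (10) receive relative corrections $\mathcal O(1/\ell)$, and the same bound holds for their derivatives. Equation (6) is not renormalized, and the corrections to (11) are also of relative order $1/\ell$.

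*Higher powers of the F-terms.* The heavy squared masses are of order $v^2/\ell$, and the canonical F-terms satisfy $|F|^2\sim m^2v^2/\ell$. Terms such as $|F|^4/(g^2v^4)$ are of relative order $m^2/v^2\le\ell^{-2}$. Loops of the light fields $X$ are smaller still.

*Planck-suppressed terms.* The supergravity tadpole $e^{K_0}w\,mv\,X_1$ is of relative order $v\sqrt\ell$. The constant in (7) and the higher operators in $K$ give relative corrections of order $v^2$ times powers of $\ell$.

*The visible sector.* Since $m_{3/2}\sim mv$, we have $\ln(M_X/m_{3/2})=2\ell+\mathcal O(\ln\ell)$. Also $8\pi^2/g^2(M_X)\simeq\ell/x$ with $1/x>b\ge6$. The colour coupling, whose one-loop coefficient is 3, therefore stays weak down to $m_{3/2}$. The whole SSM spectrum contributes $m_{3/2}^4$ times powers of $\ell$, which is exponentially smaller than $V_0$. The free cosmological term $\eta\,m_{3/2}^4$ of [7] drops out for the same reason.

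Together these estimates give
$$\frac V{V_0}=\mathcal V(x,y)+\sum_\pm\Big[a_\pm(x,y)\big(|\zeta_\pm|^2+|\zeta_{\pm1}|^2\big)+\mathcal O(|\zeta_\pm|^4)\Big]+\mathcal O(1/\ell).\tag{16}$$
Here $a_\pm>0$ by (8), and the last bound holds with two derivatives. The leading Hessian is block diagonal and positive. By the implicit function theorem, for large $\ell$ the full potential has a minimum within $\mathcal O(1/\ell)$ of (14), with
$$\alpha_X^{-1}=\frac1{2\pi}\Big(b+\frac c\nu\Big)\ell+\mathcal O(1).\tag{17}$$
Along the branch $d\mathcal V/d\omega=-x^2y^2\neq0$. A shift of $\omega$ by $\mathcal O(1/\ell)$ from $\omega(1)$ thus makes the full vacuum energy zero, or small and positive. Setting $\nu=1$ in (17) gives (2).

Weak coupling does not depend on this tuning. Table 1 shows that for $N=3$ the leading value of $\alpha_X^{-1}$ stays within 16% of (2) along the entire branch.

In the Minkowski vacuum (15) is diagonal, and $V_0\,\mathcal U=\frac12\delta g^2m_{3/2}^2$. The canonical fields are $\ln s/\sqrt2$ and $\ln t$, so to leading order
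$$m_s^2=\frac{6N+5}{2N+1}\,\delta g^2m_{3/2}^2,\qquad m_t^2=\tfrac12\,\delta g^2m_{3/2}^2 .\tag{18}$$
These masses exceed those of [7] by a factor of order $M_P/m_{3/2}$, up to powers of $\ell$.

The auxiliary fields are $|F^S|\simeq s\,m_{3/2}$ and $|F^T|\simeq t\,m_{3/2}$, while the hidden sectors have only $|F|^2=\mathcal O(m_{3/2}^2/\ell)$. The standard formulas [15] then give, up to relative corrections $\mathcal O(1/\ell)$,
$$m_{1/2}=m_0=m_{3/2},\qquad A=3m_{3/2}.\tag{19}$$
The unsuppressed gaugino masses that motivated [7] are therefore retained.

## 2. A Class of Loop-Corrected Models

The coefficient in (2) does not rely on the Green–Schwarz form of the correction. Consider $d$ moduli $t_a$ with
$$K_0=-\ln s+\hat K(t)+\mathcal O(1/s),$$
where the tree-level terms are of no-scale type. Write the first non-vanishing violation of the no-scale identity as
$$K_0^aK_{0a}-3=-q(t)\,s^{-j}+\mathcal O(s^{-j-1}),\qquad j\ge1 .\tag{20}$$

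For example, add an arbitrary one-loop term $\epsilon=k(t)/s$ to $-\ln s-2\ln t$. To first order, (20) changes by
$$-2(s\epsilon_s+t\epsilon_t)-(s^2\epsilon_{ss}+2st\,\epsilon_{st}+t^2\epsilon_{tt})=-t^2k''/s .$$
Thus $j=1$ and $q=t^2k''$. Section 1 is the case $k=-\delta\ln t$. Models in which the one-loop term cancels have $j\ge2$.

Take several copies of the hidden sector (4), with masses $m_A$ of a common order and metrics $z_A(t)$ for the fields $\chi_A$. Put $h(t)=\sum_A m_A^2/z_A(t)$. The leading potential is
$$V=e^{\hat K}s^{-1}\big[v^2h(t)\rho(x)-q(t)\,s^{-j}w^2\big].\tag{21}$$
Where $q<0$ both terms are positive, and no Minkowski vacuum exists. Where $q>0$ we can write
$$V=e^{\hat K}q\,s^{-j-1}(R-w^2),\qquad \ln R=\ln\frac{\rho(x)}{x^j}+\ln\frac{h(t)}{q(t)}+{\rm const}.\tag{22}$$

A Minkowski minimum of $V$ is a minimum of $R$ at which $w^2=R$. The dilaton separates from the other moduli in $\ln R$. By (13), its part has a single extremum, at $\nu=j$, with second derivative $j+j^2b/c>0$ in $\ln x$. The estimates leading to (16) carry over, since $w$ changes only by a power of $\ell$. Every non-degenerate minimum of $h/q$ with $q>0$ therefore gives a stable Minkowski vacuum with
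$$\alpha_X^{-1}=\frac1{2\pi}\Big(2N+2+\frac{2N+1}{2j}\Big)\ell+\mathcal O(1).\tag{23}$$
The unknown function $q$ affects the other moduli and the tuning of $w$. It does not enter the leading gauge coupling.

Such a minimum can be arranged at any point $t_*$ where $q>0$. Let $\tau_a=\ln(t_a/t_{*a})$, let $\partial_a$ denote $\partial/\partial\tau_a$, and put $q_a=\partial_a\ln q|_{t_*}$. Take $2d$ copies with metrics $t_a^{\mp n}$, and choose their masses so that
$$h=\frac{m^2}{2d}\sum_{a,\pm}\Big(1\pm\frac{d\,q_a}{n}\Big)e^{\pm n\tau_a},\qquad n>d\max_a|q_a| .$$
At $t_*$ the gradient of $\ln(h/q)$ vanishes. Its Hessian is $(n^2/d)\,\delta_{ab}-\partial_a\partial_bq/q$, which is positive for large enough $n$. Apart from the borderline case $q=0$, the sign of $q$ is thus the only obstruction to fixing all of these moduli.

Even this condition disappears if the dilaton is the only light modulus. Then $K_0^aK_{0a}-3=-2+\mathcal O(1/s)$ is negative at tree level. Equation (13) has no solution with $\nu=0$, so we combine one copy of (4), with canonical $\chi$, with an O'Raifeartaigh sector of gauge singlets,
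$$W_0=\Xi\big(\tfrac12\lambda_0\varphi^2-\sqrt B\,mv\big)+v\,\varphi\varphi' .\tag{24}$$
We keep $B$ and $\lambda_0$ fixed, and again assume that $K$ respects the phase symmetries of the cubic terms.

One loop gives $\Xi$ a positive squared mass $\hat\lambda_0^4|F_\Xi|^2/(48\pi^2\hat M^2)$, where $\hat\lambda_0$ and $\hat M$ are the physical coupling and the mass of $\varphi$ [16]. This is of order $m_{3/2}^2/(\ell v^2)$. Hence $\Xi$ stays at the origin up to exponentially small corrections.

The running is
$$16\pi^2\frac{d\hat\lambda_0^2}{d\ln Q}=5\hat\lambda_0^4,\qquad 16\pi^2\frac{d\ln Z_\Xi}{d\ln Q}=-\hat\lambda_0^2,\qquad \hat\lambda_0^2(M_X)=\frac{\lambda_0^2}s .$$
It gives $Z_\Xi=(1+\frac54\lambda_0^2x)^{1/5}$, and so
$$V=\frac1s\big[m^2v^2R_0(x)-2w^2\big],\qquad R_0=(1-bx)^{-c/b}+B\big(1+\tfrac54\lambda_0^2x\big)^{-1/5}.\tag{25}$$
The function $R_0$ is strictly convex and diverges as $x\to1/b$. Its slope at the origin is $c-B\lambda_0^2/4$. For $B\lambda_0^2>4c$ it therefore has exactly one minimum $x_*$, which is non-degenerate.

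Tuning $w$ gives a stable Minkowski or de Sitter vacuum with $\alpha_X^{-1}=\ell/(2\pi x_*)+\mathcal O(1)$ and $m_s\sim m_{3/2}$. Now $x_*$ depends on $B$ and $\lambda_0$. In exchange, all unknown loop corrections are of relative order $1/\ell$, whatever their sign.

## 3. Conclusions and Open Questions

We have obtained controlled perturbative vacua in which the gauge coupling is a consequence of the mass hierarchy. Since $m_{3/2}\sim mv/M_P$, equation (2) can also be written
$$\alpha_X^{-1}=\frac{6N+5}{8\pi}\ln\frac{M_P}{m_{3/2}}+\mathcal O\Big(\ln\ln\frac{M_P}{m_{3/2}}\Big).\tag{26}$$
A relation of this form is familiar from gaugino condensation. Here no gauge group becomes strongly coupled in the hidden sector, whose instantons are suppressed by $v^{c/\nu}$.

For $N=3$, the leading term of (2) equals 24 at $v\approx5\times10^{12}$ GeV. With $m/v\sim10^{-3}$ this corresponds to $m_{3/2}\sim10^4$ GeV. These numbers are only indicative, because at $\ell\approx13$ the uncomputed $\mathcal O(1)$ term need not be small.

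The fields ${\rm Im}\,S$ and ${\rm Im}\,T$ remain massless in perturbation theory. Opposite phase rotations of $\psi$ and $P^i$ remove the hidden vacuum angles. The hidden sector therefore leaves ${\rm Im}\,S$ available as the QCD axion. The use of an uplifting energy to fix a saxion while keeping its axion light goes back to Choi and Jeong [17]. The fermions in $X_2,\dots,X_{2N}$ are also massless, and their cosmology deserves study.

Several things are not achieved. The small parameters $v$ and $m_\pm$ are inputs, although they are not renormalized, and $w$ must be tuned to obtain a small cosmological constant. We have established local stability only, and have not repeated the electroweak analysis of [7] for the soft terms (19). Finally, like [7], our results concern effective supergravity. Whether a string compactification realizes the spectrum (4) together with a small constant $w$ is an open question.

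## References

[1] M. Dine, N. Seiberg, Phys. Lett. B **162** (1985) 299.

[2] N. V. Krasnikov, Phys. Lett. B **193** (1987) 37; J. A. Casas, Z. Lalak, C. Muñoz, G. G. Ross, Nucl. Phys. B **347** (1990) 243; G. Dvali, Z. Kakushadze, hep-th/9709093; K.-I. Izawa, T. Yanagida, hep-ph/9809366.

[3] S. B. Giddings, S. Kachru, J. Polchinski, Phys. Rev. D **66** (2002) 106006; for a review see L. McAllister, F. Quevedo, arXiv:2310.20559.

[4] T. Banks, M. Dine, Phys. Rev. D **50** (1994) 7454; P. Binétruy, M. K. Gaillard, Y.-Y. Wu, Nucl. Phys. B **481** (1996) 109; J. A. Casas, Phys. Lett. B **384** (1996) 103; J. M. Leedom, N. Righi, A. Westphal, arXiv:2212.03876.

[5] G. von Gersdorff, A. Hebecker, Phys. Lett. B **624** (2005) 270; M. Berg, M. Haack, B. Körs, Phys. Rev. Lett. **96** (2006) 021601; T. Kobayashi, N. Omoto, H. Otsuka, T. H. Tatsuishi, Phys. Rev. D **97** (2018) 106006.

[6] C. P. Burgess, F. Quevedo, arXiv:2202.05344.

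[7] J. Hagelin, S. Kelley, S. Rawal, hep-ph/9510392.

[8] S. Ferrara, C. Kounnas, F. Zwirner, Nucl. Phys. B **429** (1994) 589; J. Bagger, E. Poppitz, L. Randall, Nucl. Phys. B **455** (1995) 59.

[9] K.-I. Izawa, T. Yanagida, Prog. Theor. Phys. **95** (1996) 829; K. Intriligator, S. Thomas, Nucl. Phys. B **473** (1996) 121.

[10] J.-P. Derendinger, S. Ferrara, C. Kounnas, F. Zwirner, Nucl. Phys. B **372** (1992) 145; for the sign convention see Section 2.1 of arXiv:2212.03876.

[11] V. Kaplunovsky, J. Louis, Nucl. Phys. B **422** (1994) 57.

[12] I. Affleck, M. Dine, N. Seiberg, Nucl. Phys. B **256** (1985) 557; L. F. Matos, arXiv:0910.0451; T. Azeyanagi, T. Kobayashi, A. Ogasahara, K. Yoshioka, arXiv:1106.2956.

[13] E. Witten, Phys. Lett. B **105** (1981) 267; N. Arkani-Hamed, H. Murayama, Phys. Rev. D **57** (1998) 6638.

[14] S. P. Martin, hep-ph/9709356.

[15] V. Kaplunovsky, J. Louis, Phys. Lett. B **306** (1993) 269; A. Brignole, L. E. Ibáñez, C. Muñoz, Nucl. Phys. B **422** (1994) 125.

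[16] L. O'Raifeartaigh, Nucl. Phys. B **96** (1975) 331; K. Intriligator, N. Seiberg, hep-ph/0702069.

[17] K. Choi, K. S. Jeong, hep-th/0611279.

| $\nu$ | $\omega$ | $\alpha_X^{-1}/\ell$ | $t\,m_+/m_-$ | $\mathcal V/\mathcal U$ |
|---|---|---|---|---|
| $2/3$ | 35.1 | 2.11 | 1.41 | $1/6$ |
| $1$ | 38.7 | 1.83 | 1 | $0$ |
| $3/2$ | 57.2 | 1.64 | 0.58 | $-1/4$ |
| $\to2$ | $\to\infty$ | 1.55 | $\to0$ | $-1/2$ |

Table 1. Stable vacua of the model of Section 1 for $N=3$, evaluated at leading order from (14) and (17).
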